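\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\V}{{\cal V}}
\newcommand{\ep}{\bm\epsilon}
\newcommand{\ord}[1]{{\cal O}(#1)}
\newcommand{\br}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Target normal single-spin asymmetry in inclusive electron-nucleon scattering:
exact threshold relations and excited states in the $1/N_c$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The target normal single-spin asymmetry in inclusive electron-nucleon scattering is known
to next-to-leading order (NLO) in $1/N_c$ with only $N$ and $\Delta$ as intermediate and
final states. That result is extended in two directions. At the opening of the lowest
inelastic channel, the elastic and inelastic asymmetries are obtained to all orders in
$1/N_c$ and in the recoil, in terms of the nucleon form factors and real photon absorption.
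At the pion threshold the asymmetry of the inelastic events is independent of the production
amplitude and reduces to one integral over the Dirac and Pauli form factors. The nonresonant
continuum is shown to have no chiral suppression relative to the nucleon contribution.
For general energies of order $N_c^0$, the NLO contribution of the excited states is derived,
and is evaluated in closed form for electric and magnetic dipole transitions. It is purely
isovector and requires no resonance-to-resonance amplitude.
\end{abstract}
\maketitle

\section{Introduction}

Parity and time reversal forbid any dependence of inclusive scattering of unpolarized
electrons on the target spin as long as a single photon is exchanged \cite{BF,CL}.
The dependence that does occur isolates the absorptive part of two-photon exchange.
For $e(k_i)+N^\uparrow\to e(k_f)+X$ and target polarization $\bm P$, the target normal
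single-spin asymmetry (TSSA) $A_N$ is defined by
\begin{equation}
d\sigma=d\sigma_U+\bm P\cdot\bm e_N\,d\sigma_N,\qquad
\bm e_N=\frac{\bm k_i\times\bm k_f}{|\bm k_i\times\bm k_f|},\qquad
A_N=\frac{d\sigma_N}{d\sigma_U}.
\label{def}
\end{equation}

At order $\alpha^3$, $d\sigma_N$ involves three on-shell currents, forming a chain
$N\to X_n\to X_f\to N$. In elastic scattering all of them can be measured \cite{DKR}, and the
asymmetry has been evaluated numerically with pion electroproduction amplitudes \cite{PV}
and with resonances \cite{BK,ABM}. Inclusive scattering is harder, because the step
$X_n\to X_f$ can connect two excited states. Cahn and Tsai \cite{CT} computed the term with
an intermediate proton and a final $\Delta$. A systematic treatment was given by Goity, Weiss
and Willemyns \cite{GWW1,GWW2,GW}, who used the large-$N_c$ spin-flavor symmetry to fix all
currents among $N$ and $\Delta$ through NLO; see Ref.~\cite{Weiss} for a recent review.
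Their calculation omits the $\pi N$ continuum, on the grounds of an estimated chiral
suppression, and it omits the higher resonances, although these contribute at relative
order $1/N_c$.

The present work treats the omitted states. It has two parts.

The first part concerns the opening of the lowest inelastic channel, where the recoiling
electron is slow and the photons are almost real. This region is familiar from the beam
asymmetry in elastic scattering \cite{PV,Gor}. It is shown here that the unknown
$X_n\to X_f$ current drops out of the inclusive TSSA in this limit, and that the rest can be
integrated without any expansion in $1/N_c$, in the pion mass or in the recoil. The general
results are Eqs.~(\ref{thel}) and (\ref{thin}). They lead to the low-energy theorem
(\ref{LET}) for pion production, and to a revised power counting for the continuum.

The second part gives the contribution of the excited states at NLO for any energy of
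order $N_c^0$, Eq.~(\ref{NLO}). For dipole transitions it is evaluated in closed form in
Eq.~(\ref{closed}), which applies to the negative parity baryons of the second resonance region.

As in Refs.~\cite{GWW1,GWW2,GW}, the electron is massless, and the quantity computed is the
interference term in which the cut passes through the electron and hadrons. Cuts and final
states containing a real photon are not included. The word ``exact'' refers to the treatment
of the strong interaction in this quantity.

\section{Implementation of the TSSA beyond the $N$ and $\Delta$}

The calculation is done in the CM frame, with total energy $E$. A hadronic state $X_a$ of
mass $W_a$ is accompanied by an electron of momentum $k_a\bm n_a$, where
$k_a=(E^2-W_a^2)/2E$ and $k\equiv k_i$. The photon exchanged in the step $a\to b$ has
$Q^2=4k_ak_b\,y_{ab}$, with $y_{ab}=(1-\bm n_a\cdot\bm n_b)/2$. The axes are chosen so that
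$\bm n_i=(0,0,1)$ and $\bm n_f=(\sin\theta,0,\cos\theta)$, with $0<\theta<\pi$. Then
$\bm e_N$ is along axis 2. The following abbreviations are used throughout:
\begin{equation}
s=\sin\frac\theta2,\qquad c=\cos\frac\theta2,\qquad t=\frac sc,\qquad y=s^2,\qquad L=-\ln y .
\end{equation}

Reflection in the scattering plane reverses the electron helicity and preserves the normal
polarization, so it is enough to consider positive helicity. Let $|a\rangle$ and
$|\bar a\rangle$ be the Pauli spinors with $\bm\sigma\cdot\bm n_a=+1$ and $-1$. The electron
current is $2\sqrt{k_ak_b}\,\langle b|(1,\bm\sigma)|a\rangle$, and one-photon exchange is
described by the vertex
\begin{equation}
\V_{ba}=\frac{\br ba\,\rho-\bm w\cdot\bm J}{y_{ab}},\qquad
\bm w=\langle b|\bm\sigma|a\rangle,\qquad
(\rho,\bm J)=\frac{\langle X_b|J^\mu_{\rm EM}|X_a\rangle}{2E}.
\label{vertex}
\end{equation}
The hadronic states are covariantly normalized and charges are in units of $e$. The vertex is
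a matrix in the hadronic spins, with $\V_{ab}=\V_{ba}^\dagger$.

The null vector $\ep_a=\langle\bar a|\bm\sigma|a\rangle$ is $\sqrt2$ times the polarization
of a photon of helicity $+1$ moving along $\bm n_a$. From
$y_{ab}=|\br{\bar a}{b}|^2$, completeness of the spinors, and
$\bm\sigma(\bm\sigma\cdot\bm n)=\bm n+i\bm n\times\bm\sigma$, one obtains
\begin{equation}
\frac{\bm w-\br ba\bm n_a}{y_{ab}}=\frac{i\bm n_a\times\bm w}{y_{ab}}=\frac{\ep_a}{\br{\bar a}{b}},
\qquad
\frac{\bm w-\br ba\bm n_b}{y_{ab}}=\frac{-i\bm n_b\times\bm w}{y_{ab}}=\frac{\ep_b^*}{\br{a}{\bar b}}.
\label{ident}
\end{equation}

The nucleon vertex is needed with its full recoil dependence. The current is
$\bar u_b[G_M\gamma^\mu-F_2(p_a+p_b)^\mu/2m_N]u_a$, with $G_M=F_1+F_2$. When contracted with
the electron current, $p_a+p_b$ can be replaced by $(2E,\bm 0)$. Take rest-frame spinors with
$\bm\sigma\cdot\bm n\,\xi=\lambda\xi$. Then $(\bar u_bu_a,\bar u_b\gamma^0u_a)$ equals
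$2(m_N,E-k)\,\xi_b^\dagger\xi_a$ for $\lambda_a=\lambda_b$ and $2(E-k,m_N)\,\xi_b^\dagger\xi_a$
otherwise, while $\bar u_b\bm\gamma u_a=-k(\lambda_a+\lambda_b)\,\xi_b^\dagger\bm\sigma\xi_a$.
The Fierz identity for the Pauli matrices gives
\begin{equation}
\V^{N}_{fi}=\frac1y\begin{pmatrix}c^2F_1&scH\\-scH&\;c^2F_1+2ykG_M/E\end{pmatrix},
\qquad
H(y)=\frac{m_N}{E}F_1-\frac{k}{m_N}F_2 .
\label{VN}
\end{equation}
The rows refer to nucleon spins $|f\rangle,|\bar f\rangle$, the columns to
$|i\rangle,|\bar i\rangle$, and the form factors are taken at $Q^2=4k^2y$. For a static
nucleon of charge $Z$ and magnetic moment $\mu=G_M(0)/2m_N$, with constant form factors,
$H=Z-2k\mu$.

\subsection{Calculation of the TSSA}

Normalize the channel states to a delta function in the electron direction. One-photon exchange
then gives ${\cal S}=1+i{\cal K}$ with ${\cal K}=\alpha\V/4\pi$, and
$d\sigma/d\Omega=(2\pi/k)^2|{\cal S}-1|^2$. Unitarity fixes the absorptive second-order term
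of ${\cal S}$ to be $-{\cal K}^2/2$. The Born term and the dispersive term give no asymmetry
\cite{BF,CL}. Writing $\sigma_{U,N}$ for $d\sigma_{U,N}/d\Omega$, one has
\begin{align}
\sigma_U&=\frac{\alpha^2}{4k^2}\sum_{X_f}\tfrac12\tr[\V_{if}\V_{fi}],\nonumber\\
\sigma_N&=-\frac{\alpha^3}{4k^2}\sum_{X_f,X_n}{\rm Im}\int\frac{d\Omega_n}{4\pi}\,
\tfrac12\tr[\sigma_2\V_{if}\V_{fn}\V_{ni}].
\label{master}
\end{align}
The trace is over the target spin, and for a continuum the sums include the hadronic phase
space. This is the interference term of Ref.~\cite{GW} for general hadronic states.

The Coulomb singularities $Z/y_{ni}$ and $Z/y_{fn}$ multiply the real number
$\tr[\sigma_2\V_{if}\V_{fi}]$, so they drop out of the imaginary part. The remaining
singularities are of type $y_{ni}^{-1/2}$ and $y_{fn}^{-1/2}$, and are integrable.

The angular integrals are done in the stereographic coordinate $z=re^{i\phi}$:
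\begin{equation}
|n\rangle=\frac{(1,z)}{{\cal N}},\quad |\bar n\rangle=\frac{(-z^*,1)}{{\cal N}},\quad
{\cal N}^2=1+r^2,\quad y'\equiv y_{ni}=\frac{r^2}{{\cal N}^2},\quad
\frac{d\Omega_n}{4\pi}=dy'\frac{d\phi}{2\pi}.
\end{equation}
The directions $\bm n_i$ and $\bm n_f$ are at $z=0$ and $z=t$, so that
$\br{\bar i}{n}=z/{\cal N}$ and $\br{\bar n}{f}=c(t-z)/{\cal N}$. Since $z^*=r^2/z$, every
azimuthal integral needed below follows from one consequence of the geometric series:
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{z^p}{z-t}=
\begin{cases}\phantom{-}t^{p-1}\,\Theta(y'-y),&p\ge1,\\-t^{p-1}\,\Theta(y-y'),&p\le0.\end{cases}
\label{rule}
\end{equation}
In particular,
\begin{equation}
\int\frac{d\Omega_n}{4\pi}\frac{1}{\br{n}{\bar f}\br{\bar i}{n}}
=\frac1c\int_y^1\frac{dy'}{y'}=\frac Lc .
\label{basic}
\end{equation}

\subsubsection{Threshold limit}

Let $E$ lie just above the lowest inelastic threshold. The new states $X$ may be a narrow
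baryon of any spin, or the $\pi N$ continuum. They are accompanied by an electron of small
energy $k'$. Current conservation in the step $N\to X$ reads
$(k-k')(\rho-\bm n_a\cdot\bm J)=k'(\bm n_a-\bm n_b)\cdot\bm J$. Together with
Eq.~(\ref{ident}) it gives
\begin{equation}
\V_{ba}=-\frac{\ep_a\cdot\bm J}{\br{\bar a}{b}}
+\frac{k'}{k-k'}\,\frac{\br ba\,(\bm n_a-\bm n_b)\cdot\bm J}{y_{ab}} .
\label{soft}
\end{equation}
The second term is of order $(k'/k)\,y_{ab}^{-1/2}$ uniformly in the angles. In the first
term, $\ep_a\cdot\bm J$ tends to the vertex $\Gamma_a$ for the absorption of a real photon of
helicity $+1$ along $\bm n_a$, with corrections $\ord{k'}$. The singularities being integrable,
the limit can be taken under the integral in Eq.~(\ref{master}).

The production dynamics then enters only through $R_{ab}=\sum_X\Gamma_a^\dagger\Gamma_b$,
a matrix in the nucleon spin. Define
\begin{equation}
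U_1(y)={\rm Re}\,\langle\bar i|R_{if}\V^N_{fi}|i\rangle,\qquad
U_2(y)={\rm Re}\,\langle i|R_{if}\V^N_{fi}|\bar i\rangle .
\label{U}
\end{equation}
Equation (\ref{master}) contains the nucleon term $\sigma_N^{NN}$, with $X_n=X_f=N$, which
is known \cite{DKR} and is smooth across the threshold. There are three further terms.

\emph{Intermediate $X$, final $N$.} By Eqs.~(\ref{soft}) and (\ref{basic}), the integral of
$\V_{fn}\V_{ni}$ is $(L/c)R_{fi}$. Taking the trace gives
\begin{equation}
\delta\sigma_N^{\rm el}=\frac{\alpha^3}{8k^2}\,\frac Lc\,\big[U_2(y)-U_1(y)\big].
\label{thel}
\end{equation}

\emph{Intermediate $N$, final $X$.} The integrand is
\[
\frac{{\cal N}}{sc\,(t-z)}\,\tfrac12\tr[\sigma_2R_{in}\V^N_{ni}] .
\]
Under a rotation of $\bm n_n$ about the beam, the two off-diagonal elements of
$R_{in}\V^N_{ni}$ acquire the phases $e^{\pm i\phi}$. The part of the half trace that
contributes is therefore $\frac i2[U_2(y')e^{-i\phi}-U_1(y')e^{i\phi}]$. Equation (\ref{rule})
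with $p=-1$ and $p=1$ yields
\begin{equation}
\sigma_N^{\rm inel}=-\frac{\alpha^3}{8k^2sc}\left[\int_y^1\frac{dy'}{\sqrt{y'}}\,U_1(y')
+\frac1{t^2}\int_0^y\frac{dy'\sqrt{y'}}{1-y'}\,U_2(y')\right].
\label{thin}
\end{equation}

\emph{Intermediate $X$, final $X$.} This term contains the unmeasured current, and it
vanishes in the limit. For a narrow state the middle vertex is $Z\br fn/y_{fn}$ times the unit
matrix, up to $\ord{k'}$. The other two vertices then combine into $R_{ii}$. This matrix is
invariant under rotations about the beam, so $\tr[\sigma_2R_{ii}]=0$.

For the continuum, let $T=E-m_N-m_\pi$. The pion velocity is $v=\ord{\sqrt{T/m_\pi}}$. The slow
electron transfers a momentum of at most $2T$, smaller than the pion momentum by a factor
$\ord v$. The middle vertex thus has a multipole expansion that starts with the total charge.
If both production vertices are S-wave, they project the target on $|\bar i\rangle$, since a
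spin-$\frac12$ state cannot have helicity $\frac32$. The trace with $\sigma_2$ then vanishes
whatever the middle vertex is. A P-wave production vertex costs a factor $v$. It must be
accompanied either by a second P wave or by the parity-changing part of the middle vertex,
which costs another factor $v$. The term is therefore of relative order $T/m_\pi$.

The inclusive result is thus
$\sigma_N=\sigma_N^{NN}+\delta\sigma_N^{\rm el}+\sigma_N^{\rm inel}$. The relative error of
the last two terms is linear in the distance from threshold, at fixed $\theta$. No other
expansion has been made. Equation (\ref{thel}) also holds at every higher threshold for the
newly opened states, because its derivation did not use the absence of other channels.

To make $U_{1,2}$ explicit, let $X$ have spin $J$ and mass $M$. Let $a_1$ and $a_3$ be the
matrix elements of $\Gamma$ for total helicity $\frac12$ and $\frac32$. They are normalized to
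the unpolarized photoabsorption cross section by
\begin{equation}
\sigma_\gamma(W)=\frac{\pi^2\alpha}{k}\,(a_1^2+a_3^2)\,\delta(W-M).
\label{norm}
\end{equation}
The helicity elements of $R_{if}$ are products of two such amplitudes and a Wigner function
$d^J(\theta)$. With Eq.~(\ref{VN}),
\begin{align}
yU_1&=a_1a_3\,d^J_{\frac12\frac32}\,c^2F_1-a_1^2\,d^J_{\frac12\frac12}\,scH,\nonumber\\
yU_2&=a_3^2\,d^J_{\frac32\frac32}\,scH
+a_1a_3\,d^J_{\frac32\frac12}\,\big(c^2F_1+2ykG_M/E\big).
\label{UJ}
\end{align}
Different spins and parities add without interference.

\subsection{TSSA at the pion and $\Delta$ thresholds}

At the pion threshold the S wave dominates. Then $J=\frac12$, $U_2=0$ and
$U_1=-a_1^2c^2H/s$. By Eq.~(\ref{norm}), the sum of $a_1^2$ over the continuum is
$kI/\pi^2\alpha$, where
\begin{equation}
I=\int^E dW\,\sigma_\gamma(W)\simeq\frac{8\pi}{3k}\sqrt{2m_r}\;T^{3/2}\sum|E_{0+}|^2 .
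\end{equation}
Here $m_r$ is the reduced $\pi N$ mass, and the sum is over charge channels. The last form
neglects the splitting of their thresholds. Equations (\ref{thel}) and (\ref{thin}) become
\begin{equation}
\delta\sigma_N^{\rm el}=\frac{\alpha^2I}{8\pi^2k}\,\frac cs\,L\,H(y),\qquad
\sigma_N^{\rm inel}=\frac{\alpha^2I}{8\pi^2k}\,\frac1{sc}\int_y^1dy'\,\frac{1-y'}{y'}\,H(y').
\label{pion}
\end{equation}

From Eqs.~(\ref{master}) and (\ref{soft}), the unpolarized cross section for the same final
states is $\sigma_U^{\rm inel}=\alpha I/(8\pi^2ky)$. The production amplitude cancels in the
ratio, which leaves the low-energy theorem
\begin{equation}
\boxed{\;A_N^{\rm inel}=\alpha\tan\frac\theta2\int_{\sin^2(\theta/2)}^1dy'\,\frac{1-y'}{y'}
\left[\frac{m_N}{E}F_1(4k^2y')-\frac k{m_N}F_2(4k^2y')\right]\;}
\label{LET}
\end{equation}
up to corrections of relative order $T/m_\pi$. The asymmetry of pion production thus tends to
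a nonzero limit, which the elastic form factors determine to all orders in $1/N_c$.

At threshold $k=0.131$ GeV, so only $Q^2<0.07\ {\rm GeV}^2$ is involved. If the form factors
are frozen at $Q^2=0$, then $A_N^{\rm inel}=\alpha H(0)\,t\,(L-c^2)$, with $H(0)=0.62$ for the
proton and $0.27$ for the neutron. At $\theta=30^\circ$ this gives $2.1\times10^{-3}$ and
$0.9\times10^{-3}$, respectively.

Equation (\ref{pion}) also settles the power counting of the continuum. In the static limit
with constant form factors, the nucleon term of Ref.~\cite{GW} reads, in the present
conventions,
\begin{equation}
\sigma_N^{NN}=\frac{\alpha^3\mu^2H}{2sc}\,\big[2c^2+(1+c^2)L\big].
\end{equation}
The Kroll-Ruderman theorem \cite{KR} gives $\sum|E_{0+}|^2=\alpha g_A^2/8\pi F_\pi^2$, and in
this limit $k=m_r=m_\pi$. Hence
\begin{equation}
\frac{\delta\sigma_N^{\rm el}+\sigma_N^{\rm inel}}{\sigma_N^{NN}}
=\frac{\sqrt2\,g_A^2}{12\pi^2F_\pi^2\mu^2}\left(\frac T{m_\pi}\right)^{3/2}
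\frac{(1+c^2)L-c^2}{(1+c^2)L+2c^2}.
\label{ratio}
\end{equation}
The first factor is $\ord{1/N_c}$. With $g_A=1.27$ and $F_\pi=92.4$ MeV it equals $1.0$ for the
proton and $2.2$ for the neutron.

The ratio (\ref{ratio}) does not change when $T$ and $m_\pi$ are scaled down together, so
there is no suppression by two powers of momentum. Those powers are present if pion production
is compared with two charge vertices. However, every term of $\sigma_N^{NN}$ already contains
two magnetic vertices, which supply the same powers. When momenta and $1/N_c$ are both counted
as $\ord\xi$, the continuum enters at relative order $\xi$, one order earlier than estimated in
Ref.~\cite{GWW2}. Close to threshold it is nevertheless small, because of phase space.

If the $\Delta$ is treated as stable, the TSSA has a discontinuity at its threshold, as noted
in Ref.~\cite{GW}. Equations (\ref{thel}), (\ref{thin}) and (\ref{UJ}) give that discontinuity
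exactly. For $J=\frac32$ one has $d_{\frac32\frac32}=c^3$, $d_{\frac12\frac12}=c(1-3y)$ and
$d_{\frac12\frac32}=-d_{\frac32\frac12}=\sqrt3\,c^2s$. A quadrupole admixture is included
through the ratio $a_3/a_1$. For a pure dipole, $a_3=\sqrt3\,a_1$ and
\begin{align}
U_1&=\frac{a_1^2c^2}{s}\big[3c^2F_1-(1-3y)H\big],\qquad
U_2=\frac{3a_1^2c^2}{s}\Big[c^2(H-F_1)-\frac{2ykG_M}{E}\Big],\nonumber\\
\delta\sigma_N^{\rm el}&=\frac{\alpha^3a_1^2}{4k^2}\,\frac cs\,L
\Big[(2-3y)H-3c^2F_1-\frac{3ykG_M}{E}\Big].
\label{Delta}
\end{align}
In the static limit the last bracket becomes $-(Z+4k\mu)$, the combination found in
Ref.~\cite{GW}.

\subsection{TSSA to the NLO with excited states}

Now let $k$, $m_\pi$ and the excitation energies $\omega$ be $\ord{N_c^0}$. The following
standard properties of large-$N_c$ baryons are used \cite{Witten,GS,ANW,Goity}.
\begin{enumerate}
\item A low-lying state is specified by a collective orientation and an intrinsic excitation,
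which may be a resonance or a meson in the continuum. At leading order the orientation
commutes with the Hamiltonian and with the currents.
\item The $\ord{N_c}$ part of the current is the isovector magnetic one,
$\bm J=iF(Q^2)\,\bm\mu\times\bm q$ with $\bm\mu=3\mu_V\bm\nu$. It does not depend on the
intrinsic excitation. Here $\mu_V=(\mu_p-\mu_n)/2$, $F$ is the isovector magnetic form factor
normalized to $F(0)=1$, and $\bm\nu$ is the unit vector into which the orientation rotates the
third isospin axis. Between nucleon states, a function of $\bm\nu$ is averaged over the unit
sphere with weight $1+\tau_3\,\bm\sigma\cdot\bm\nu$.
\item The part of the current that creates or absorbs one intrinsic quantum is
$\ord{\sqrt{N_c}}$ and isovector. All other parts are at most $\ord{N_c^0}$.
\end{enumerate}

Let $\V^0$ be the vertex of item 2, and $\V^X$ the vertex connecting the ground state
multiplet with a one-quantum excitation $X$. The leading term of $\sigma_N$ has three
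factors $\V^0$ and is $\ord{N_c^3}$. A chain through an excited state must change the intrinsic
state at least twice. It can reach $\ord{N_c^2}$ only with two factors $\V^X$ and one $\V^0$.
Every other such chain is at most $\ord{N_c}$. The NLO contribution of the excited states is
therefore
\begin{equation}
\delta\sigma_N=-\frac{\alpha^3\tau_3}{4k^2}\sum_X{\rm Im}\int\frac{d\Omega_n}{4\pi}
\frac{d\Omega_\nu}{4\pi}\,\nu_2
\Big(\V^0_{if}\V^X_{fn}\V^X_{ni}+\V^X_{if}\V^0_{fn}\V^X_{ni}+\V^X_{if}\V^X_{fn}\V^0_{ni}\Big).
\label{NLO}
\end{equation}
For elastic scattering only the first term is kept, and the product $\V^X\V^X$ in it is
replaced by its average over $\bm\nu$.

Equation (\ref{NLO}) holds for all multipoles and form factors. The $X\to X$ current in it
is fixed by the nucleon. Since the whole expression is proportional to $\tau_3$, the sum
$\sigma_N(p)+\sigma_N(n)$ receives no contribution from resonances or from the continuum at
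this order, at any energy $\ord{N_c^0}$.

\subsubsection{Dipole transitions}

A static magnetic dipole transition has $\bm J=i\bm\mu\times\bm q$. An electric one has
$\rho=i\bm q\cdot\bm d$ and $\bm J=i(k_a-k_b)\bm d$. In both cases
$\bm q=k_a\bm n_a-k_b\bm n_b$. Let $\eta_a=\pm1$ be the intrinsic parity of $X_a$, and introduce
the signed energy $\kappa_a=\eta_ak_a$. By Eq.~(\ref{ident}), both transitions have the same
vertex:
\begin{equation}
\V_{ba}=-\bm D_{ba}\cdot\bm v_{ba},\qquad
\bm D_{ba}=\eta_a(\bm\mu+i\bm d)_{ba},\qquad
\bm v_{ba}=\frac{\kappa_a\ep_a}{\br{\bar a}{b}}+\frac{\kappa_b\ep_b^*}{\br{a}{\bar b}} .
\label{dip}
\end{equation}
States of odd parity are thus obtained from those of even parity by reversing the sign of the
electron energy, in analogy with MacDowell symmetry \cite{MacD}.

For three such vertices, rotational invariance leaves three hadronic coefficients:
\begin{equation}
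\tfrac12\tr[\sigma_2D^j_{if}D^l_{fn}D^m_{ni}]
=h_1\delta^{j2}\delta^{lm}+h_2\delta^{l2}\delta^{jm}+h_3\delta^{m2}\delta^{jl}.
\label{h}
\end{equation}
They are real in all the cases below. To do the angular integral, define
\[
\ep=(1,i,0),\qquad \ep_f=(\cos\theta,i,-\sin\theta),\qquad \bm g=(0,0,-2),\qquad
\bm p=\ep/t^2+\bm g/t,
\]
and $\ep(z)=\ep+z\bm g-z^2\ep^*$, so that $\ep_n=\ep(z)/{\cal N}^2$. The three vectors are
\begin{align}
\bm v_{ni}&=\frac{\kappa_i{\cal N}\ep}{z}-\frac{\kappa_n\ep(z)^*}{{\cal N}z^*},\qquad
c\,\bm v_{fn}=\frac{\kappa_n\ep(z)}{{\cal N}(t-z)}+\frac{\kappa_f{\cal N}\ep_f^*}{z^*-t},\nonumber\\
s\,\bm v_{if}&=\kappa_i\ep^*-\kappa_f\ep_f\equiv\bm o .
\end{align}
By Eq.~(\ref{rule}), the azimuthal average of $c\,\bm v_{fn}\otimes\bm v_{ni}$ is a sum of terms
$C(y')\,\bm A\otimes\bm B$, listed in Table~\ref{tab}. The contractions of each term with the
three structures in Eq.~(\ref{h}) are
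\[
w_1=-{\rm Im}\,[o_2\,\bm A\cdot\bm B],\qquad w_2=-{\rm Im}\,[A_2\,\bm o\cdot\bm B],\qquad
w_3=-{\rm Im}\,[B_2\,\bm o\cdot\bm A].
\]

\begin{table}[h]
\caption{Azimuthal average of $c\,\bm v_{fn}\otimes\bm v_{ni}$ and its contractions.
The first four rows apply for $y'>y$, and the last three for $y'<y$.}
\label{tab}
\begin{tabular}{ccccc}
\hline\hline
$\bm A\otimes\bm B$&$C(y')$&$w_1$&$w_2$&$w_3$\\ \hline
$\ep^*\otimes\ep$&$\kappa_n(\kappa_i+y'\kappa_n)$&$2(\kappa_i+\kappa_f)$
 &$2(\kappa_i+y\kappa_f)$&$2c^2\kappa_f$\\
$\ep_f^*\otimes\ep$&$\kappa_f(\kappa_n+\kappa_i/y')$&$2c^2(\kappa_i+\kappa_f)$
 &$2(\kappa_i+y\kappa_f)$&$2(y\kappa_i+\kappa_f)$\\
$\ep_f\otimes\ep^*$&$\kappa_n^2(1-y')^2/(c^2y')$&$2c^2(\kappa_i+\kappa_f)$
 &$2c^2\kappa_f$&$2c^2\kappa_i$\\
$(\bm g-t\ep^*)\otimes\bm g$&$\kappa_n^2(1-y')$&$4(\kappa_i+\kappa_f)$&$4y\kappa_f$&$0$\\ \hline
$\bm p\otimes\ep$&$\kappa_n(\kappa_i+y'\kappa_n)$&$0$
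 &$-2(\kappa_i+y\kappa_f)/t^2$&$2c^2\kappa_f-2\kappa_i/t^2$\\
$\ep_f^*\otimes\bm p^*$&$\kappa_n\kappa_f$&$2c^2(\kappa_i+\kappa_f)$
 &$-2(1+y)\kappa_f/t^2$&$-2(y\kappa_i+\kappa_f)/t^2$\\
$\ep\otimes\bm g$&$-\kappa_n^2(1-y')/t$&$0$&$4sc\,\kappa_f$&$0$\\
\hline\hline
\end{tabular}
\end{table}

Equation (\ref{master}) then takes the form
\begin{equation}
\sigma_N=-\frac{\alpha^3}{4k^2sc}\sum_{X_f,X_n}\sum_{a=1}^3h_a\,\varphi_a(\kappa_i,\kappa_n,\kappa_f),
\qquad \varphi_a=\sum_{\rm rows}w_a\int dy'\,C(y').
\label{kernel}
\end{equation}
The integrals are elementary and give
\begin{align}
\varphi_1&=2(\kappa_i+\kappa_f)\big[(\kappa_n^2+c^2\kappa_i\kappa_f)L
+c^2\kappa_n(\kappa_i+\kappa_f)\big],\nonumber\\
\varphi_2&=2\kappa_f(\kappa_i^2+\kappa_n^2+y\kappa_i\kappa_f)L
+c^2\kappa_n\big[\kappa_n(\kappa_i-3\kappa_f)+2\kappa_f(\kappa_i-\kappa_f)\big],\nonumber\\
\varphi_3&=\varphi_2\big|_{\kappa_i\leftrightarrow\kappa_f}.
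\label{phi}
\end{align}

The ground state multiplet provides a check. For $(X_f,X_n)=(N,N)$, $(N,\Delta)$, $(\Delta,N)$
and $(\Delta,\Delta)$, the spin algebra gives $(h_1,h_2,h_3)$ proportional to $(1,-1,1)$,
$(2,1,-1)$, $(-1,1,2)$ and $(-1,4,-1)$. With the $SU(4)$ couplings at $N_c=3$, and in the static
limit, Eq.~(\ref{kernel}) reproduces all the terms cubic in the magnetic moments in Eq.~(6) of
Ref.~\cite{GW}, up to a common factor $-\sin\theta$. The sign reflects the convention
$e_N^\mu a_\mu=-\bm P\cdot\bm e_N$ of that paper, and the factor $\sin\theta$ is required for the
asymmetry to vanish at $\theta=\pi$.

It remains to find the $h_a$ for the excited states. At large $N_c$ these form towers labeled by
the grand spin $K$ \cite{PS,CLe}. The transition operator is $D^j=\nu^ad^{ja}$, where the
intrinsic tensor $d^{ja}$ has components $K=0,1,2$. Contracting the projectors on its trace,
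antisymmetric and symmetric traceless parts with $\nu^a\nu^b$ gives, respectively,
$\nu^j\nu^l/3$, $(\delta^{jl}-\nu^j\nu^l)/2$ and $\delta^{jl}/2+\nu^j\nu^l/6$. For one tower,
therefore,
\begin{equation}
\sum_XD^{j\dagger}D^l=S\Big[\frac{1-\beta}{3}\,\delta^{jl}+\beta\,\nu^j\nu^l\Big],\qquad
\beta=1,\ -\tfrac12,\ \tfrac1{10}\quad{\rm for}\quad K=0,\ 1,\ 2 .
\label{tower}
\end{equation}
The strength $S$ is measured with real photons on the nucleon. For a tower at energy $\omega$,
$\int dW\sigma_\gamma=4\pi^2\alpha\,\omega S/3$.

The average over $\bm\nu$ in Eq.~(\ref{NLO}) is done with
$\langle\nu^j\nu^l\rangle=\delta^{jl}/3$ and
$\langle\nu^j\nu^l\nu^m\nu^p\rangle=(\delta^{jl}\delta^{mp}+\delta^{jm}\delta^{lp}
+\delta^{jp}\delta^{lm})/15$. For term number $b=1,2,3$ of Eq.~(\ref{NLO}) it gives
\begin{equation}
h_a=\frac{\tau_3\mu_VS}{15}\big[5(1-\beta)\delta_{ab}+3\beta\big],
\end{equation}
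with an extra factor $\eta$, the parity of the tower, for $b=2$. Let $k'=k-\omega$ and
$\kappa=\eta k'$. The arguments of $\varphi_a$ in the three terms are $(k,\kappa,k)$,
$(k,\kappa,\kappa)$ and $(k,k,\kappa)$. Adding them, each open tower contributes
\begin{equation}
\boxed{\;\delta\sigma_N^{\rm incl}=-\frac{\alpha^3\tau_3\mu_VS}{60\,k^2sc}
\big[5(1-\beta){\cal A}+3\beta{\cal B}\big]\;}
\label{closed}
\end{equation}
where
\begin{align}
{\cal A}={}&\big[4k(\kappa^2+c^2k^2)+2(k+k')(k^2+\kappa^2+yk\kappa)\big]L\nonumber\\
&+c^2\big[k^2(11\kappa-5k)+\kappa k'(3k-5\kappa)\big],\nonumber\\
{\cal B}={}&\big[8k(k^2+\kappa^2)+4(k+k')(k+\kappa)^2\big]L\nonumber\\
&+2c^2\big[k(7k\kappa-k^2-2\kappa^2)+\kappa k'(3k-\kappa)\big].
\end{align}
In elastic scattering only $h_1=\tau_3\mu_VS/3$ survives, and
\begin{equation}
\delta\sigma_N^{\rm el}=-\frac{\alpha^3\tau_3\mu_VS}{3\,k\,sc}
\big[(\kappa^2+c^2k^2)L+2c^2k\kappa\big].
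\label{closedel}
\end{equation}
For a broad resonance or a continuum, $S$ is replaced by a spectral integral over $\omega<k$.

The negative parity baryons of the second resonance region correspond to $\eta=-1$ and
$K=0,1,2$. Their dipole contribution thus depends on three photoabsorption strengths. The
towers need not contribute with the same sign: at $k'=0$ and $\theta=90^\circ$, the bracket in
Eq.~(\ref{closed}) is $22k^3$, $-8.9k^3$ and $3.4k^3$ for $K=0,1,2$.

Equations (\ref{closed}) and (\ref{closedel}) neglect the $Q^2$ dependence of the form factors,
as does the closed formula of Ref.~\cite{GW}. The dependence at the largest virtualities is
easily restored. The first term of Eq.~(\ref{NLO}) is multiplied by $F(4k^2y)$, and in the third
term a factor $F(4k^2y')$ is inserted under the integral in Eq.~(\ref{kernel}). All the remaining
vertices have $Q^2\le4kk'$, so the error due to their form factors vanishes at the threshold of
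each tower. Applied to the $\Delta$ at $\kappa_f=0$, the same insertion reproduces the static
magnetic part of Eqs.~(\ref{thin}) and (\ref{Delta}) for an arbitrary $F$. This checks the two
calculations against each other.

\section{Summary and comments}

The TSSA in inclusive electron-nucleon scattering has been extended to states outside the
ground state multiplet. At the lowest inelastic threshold it is determined by the nucleon form
factors and real photon absorption, without an expansion in $1/N_c$. For pion production the
absorption amplitude cancels, leaving the parameter-free prediction (\ref{LET}). The continuum
is a $1/N_c$ correction with no additional chiral suppression, so a complete NLO description of
the proton or the neutron must include it. At energies $\ord{N_c^0}$ the excited states enter
through the isovector expression (\ref{NLO}), and they cancel in the sum of the proton and
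neutron spin-dependent cross sections.

The results have definite limits. The exact relations give the leading behavior at a threshold,
and their corrections grow linearly with the distance from it. Away from thresholds,
Eq.~(\ref{NLO}) is the controlled statement. Its closed form keeps only dipole transitions with
constant transition form factors, which is a poor approximation for the pion continuum once the
pion velocity is not small. Accurate predictions across the second resonance region will
require inserting empirical transition currents in Eq.~(\ref{NLO}), which has not been done here.
Finally, a comparison of Eq.~(\ref{LET}) with data will require a treatment of real photon
emission, including the radiative tail of elastic scattering.

\end{document}
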